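\documentclass[11pt]{amsart}
\usepackage{amssymb,mathrsfs,amsmath,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\ot}{\otimes}
\newcommand{\bt}{\mathbin{\widetilde{\otimes}}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\Sk}{\mathcal{S}}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\Lb}{\overline{\mathscr{L}}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\one}{\boldsymbol{1}}
\newcommand{\Bim}{\mathrm{Bim}}
\newcommand{\Bhb}{\mathrm{Bim}^{\mathrm{hb}}_{\mathcal{C}}}
\newcommand{\Cob}{\mathrm{Cob}}
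\newcommand{\hbl}{\mathrm{hbl}}
\newcommand{\hbr}{\mathrm{hbr}}
\newcommand{\bal}{\mathrm{bal}}
\newcommand{\BAL}{\mathrm{BAL}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\la}{{\rhd}}
\newcommand{\ra}{{\lhd}}
\newcommand{\lb}{{\bar{\rhd}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}

\title[Ribbon categories of bimodules]{Ribbon categories of bimodules and stated skein TQFTs beyond factorizability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Costantino and Faitg attach to a braided category $\C$ a braided category of half-braided algebras and bimodules, which is balanced under finiteness assumptions and receives the stated skein TQFT. We show that this category is always rigid, that every balance on $\C$ induces a balance on it, and that it is ribbon as soon as the dualizable objects form a ribbon category generating $\C$. We then remove factorizability from their description of the TQFT. For every finite-dimensional ribbon Hopf algebra, the stated skein module of a cobordism is invertible relative to the skein algebra of the M\"uger center, and is free of an explicit rank over it. For $\OO_q(\mathrm{SL}_2)$ at odd roots of unity we obtain vector bundles over representation schemes. Finally, stated skeins are the endomorphisms of a functor of Kerler--Lyubashenko type only in the factorizable case.
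\end{abstract}

\maketitle

{\small \noindent {\em Keywords:} Half-braided algebras, ribbon categories, stated skein modules, M\"uger center.

\noindent {\em 2020 Mathematics Subject Classification.} Primary: 18M15, 57K16. Secondary: 16D90, 16T05.}

\tableofcontents

\section{Introduction}
Every ribbon Hopf algebra produces invariants of links. When it is finite-dimensional and factorizable it also produces the TQFT of Kerler and Lyubashenko \cite{KL}. Stated skein theory needs neither restriction, but its values are algebras and bimodules rather than vector spaces and linear maps. One is then led to ask how much structure a category of bimodules can carry, and what the bimodules attached to $3$-manifolds look like.

Both questions were taken up by Costantino and Faitg. Let $\Sigma_g$ be the oriented surface of genus $g$ with one boundary circle and a marked point on it. Let $\Cob$ be the category of these surfaces and their connected cobordisms, and $\Cob^\sigma$ its signature extension, on which the Kerler--Lyubashenko functor $\mathrm{KL}$ is defined. For a braided category $\C$, let $\Bhb$ be the category of half-braided algebras and compatible bimodules (\S\ref{sub:hb}).

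\begin{theorem}[{\cite[Thms.\,1.2, 1.3, 1.5]{CF}}]\label{thm:CF}
Let $\C$ be a braided category with coequalizers, preserved by the tensor product.
\\1. $\Bhb$ is braided. It is balanced if moreover $\C$ is locally finitely presentable, with compact unit and cocontinuous tensor product, and its compact objects form a ribbon category.
\\2. If $\C=\mathrm{Comod}\text{-}\OO$ for a coribbon Hopf algebra $\OO$, stated skein modules define a braided balanced monoidal functor $\Sk_\OO:\Cob\to\Bhb$.
\\3. If $\OO$ is dual to a finite-dimensional factorizable ribbon Hopf algebra, then $\Sk_\OO\circ\mathrm{Forget}\cong\underline{\End}\circ\mathrm{KL}$.
\end{theorem}

\noindent Here $\underline{\End}(V)=V\ot V^*$ is defined on the category $\overline{\C}$ of dualizable objects having $\one$ as a direct summand. This paper has three aims:
\begin{enumerate}
\item to strengthen the conclusion of item 1 from balanced to ribbon, while removing its finiteness assumptions (Thm.\,\ref{thm:A});
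\item to describe the functor of item 2 when $\OO$ is not factorizable (Thm.\,\ref{thm:B});
\item to decide whether item 3 extends to other Hopf algebras, a question left open in \cite{CF} (Thm.\,\ref{thm:C}).
\end{enumerate}

We begin with the algebraic result. We say that {\em the dualizable objects generate} $\C$ if two morphisms $N\to N'$ are equal whenever they agree after composition with all morphisms from dualizable objects to $N$.

\begin{theorem}[see Thms.\,\ref{thm:balance}, \ref{thm:rigid} and \ref{thm:ribbon}]\label{thm:A}
Let $\C$ be a braided category with coequalizers, preserved by the tensor product.
\\1. $\Bhb$ is rigid.
\\2. Every balance $\theta$ on $\C$ induces a balance on $\Bhb$.
\\3. If the dualizable objects generate $\C$ and satisfy $\theta_{K^*}=(\theta_K)^*$, then $\Bhb$ is a ribbon category.
\end{theorem}

The hypotheses of item 3 follow from those of Thm.\,\ref{thm:CF}(1), and our balance is then the one of \cite{CF}. In particular the target of the stated skein functor is always ribbon. Item 2 needs no dual object and no colimit other than coequalizers. Item 3 fails for an arbitrary balance (Example \ref{ex:notribbon}).

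Half-braided algebras were studied by Johnson-Freyd and Reutter in the setting of fusion categories. The description of the dual as an opposite algebra is theirs \cite[Prop.\,3.33]{JR}, and our contribution to item 1 is a direct proof for general $\C$. The formula for the balance is taken from \cite{CF}. The proof of item 2 is new, and is guided by the notion of balanced braided module category of \cite{BZBJ}. We have not found item 3 in the literature.

\smallskip

We now turn to topology. Call a Hopf subalgebra $Z\subset\OO$ {\em transparent} if its comodules have trivial double braiding with all $\OO$-comodules. The largest one is the {\em M\"uger center} of $\OO$. For transparent $Z$ the skein module $\Sk_Z(M)$ is a commutative algebra in $\C$ acting on $\Sk_\OO(M)$. We consider transparent subalgebras {\em of finite index} (Def.\,\ref{def:index}). The M\"uger center of every finite-dimensional $\OO$ has finite index, over any field, and so does the Frobenius subalgebra of $\OO_q(\mathrm{SL}_2)$ at odd roots of unity.

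\begin{theorem}[see Thm.\,\ref{thm:relative} and Cor.\,\ref{cor:finite}]\label{thm:B}
Let $Z\subset\OO$ be transparent of index $d$, let $M:\Sigma_g\to\Sigma_{g'}$ be a cobordism and put $R=\Sk_Z(M)$.
\\1. $\Sk_\OO(M)$ is an invertible bimodule between the algebras obtained from $\Sk_\OO(\Sigma_g)$ and $\Sk_\OO(\Sigma_{g'})$ by extending scalars to $R$.
\\2. For some power $m$ of $d$, the $R$-module $\Sk_\OO(M)^{\oplus m}$ is free of rank $m\,d^{\,g+g'}$.
\\3. If $\OO$ is any finite-dimensional coribbon Hopf algebra and $Z$ is its M\"uger center, then $\Sk_\OO(M)$ itself is free over $R$, and
\[ \dim \Sk_\OO(M)=\Bigl(\frac{\dim\OO}{\dim Z}\Bigr)^{g+g'}\dim \Sk_Z(M). \]
\end{theorem}

The factorizable case is $Z=k$. There we recover $\Sk_\OO(\Sigma_g)\cong\underline{\End}(\OO^{\ot g})$ and $\dim\Sk_\OO(M)=(\dim\OO)^{g+g'}$, the two facts behind Thm.\,\ref{thm:CF}(3). For $\OO_q(\mathrm{SL}_2)$ at a root of unity of odd order $\ell$, we obtain that $\Sk_\OO(M)$ is a vector bundle of rank $\ell^{3(g+g')}$ over the scheme $\Hom(\pi_1M,\mathrm{SL}_2)$, reduced or not (Cor.\,\ref{cor:bundle}). The theorem does not apply to generic $q$.

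Two lines of earlier work are close to Thm.\,\ref{thm:B}. The first concerns the Kauffman bracket at odd roots of unity. Wang \cite{Wa} proved that the fibers of the stated skein module of a handlebody are Azumaya representations, and that those of a punctured closed manifold are one-dimensional. Korinman \cite[Thm.\,1.2]{Ko} obtained a line bundle for punctured closed manifolds whose representation scheme is reduced. Our strategy, which combines a Heegaard splitting with Morita theory, comes from these papers and from \cite{FKL}. The second line is higher categorical. Kinnear \cite{Ki} proved that quantum groups at suitable roots of unity are invertible relative to their M\"uger centers, and deduced a line bundle on the character stack of a $3$-manifold. D\'ecoppet \cite{De} proved relative invertibility for all finite braided tensor categories over an algebraically closed field. Through the cobordism hypothesis these results lead one to expect item 1 for such categories. Our proof is elementary and independent of them. As far as we know, items 2 and 3 are new, and item 1 had not been proved for stated skein modules in this generality.

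\smallskip

It is suggested in \cite{CF} that functors of Kerler--Lyubashenko type might complete Thm.\,\ref{thm:CF}(3) for general coribbon Hopf algebras. This is not the case.

\begin{theorem}[see \S\ref{sub:KL}]\label{thm:C}
For a coribbon Hopf algebra $\OO$ the following are equivalent.
\\1. There is a functor $F:\Cob^\sigma\to\overline{\C}$ with $\Sk_\OO\circ\mathrm{Forget}\cong\underline{\End}\circ F$.
\\2. $\Sk_\OO(\Sigma_1)$ is isomorphic to $\one$ in $\Bhb$.
\\3. $\OO$ is dual to a finite-dimensional factorizable ribbon Hopf algebra.
\end{theorem}

\section{Preliminaries}\label{sec:prelim}
Throughout, $\C=(\C,\ot,\one,c)$ is a strict braided category with coequalizers, and tensoring with any object preserves them. We write $X$ for $\id_X$ inside tensor products. Our conventions are those of \cite{CF}.

\subsection{Half-braided algebras and compatible bimodules}\label{sub:hb}
This subsection recalls material from \cite[\S\S2--3]{CF}. The objects of the Drinfeld center $\mathcal Z(\C)$ are pairs $(V,t)$, where $t_X:V\ot X\to X\ot V$ is a natural isomorphism with $t_{X\ot Y}=(X\ot t_Y)\circ(t_X\ot Y)$. The product $(V_1,t^1)\ot(V_2,t^2)$ carries the half-braiding $(t^1_X\ot V_2)\circ(V_1\ot t^2_X)$, and the braiding of $\mathcal Z(\C)$ is $T=t^1_{V_2}$. Each $V\in\C$ gives two objects $V^+=(V,c_{V,-})$ and $V^-=(V,c^{-1}_{-,V})$.

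A {\em half-braided algebra} $\bA=(A,t,m,\eta)$ is an algebra with a half-braiding such that
\begin{equation}\label{eq:hba}
m:\bA\ot A^-\to\bA\qquad\text{and}\qquad m:A^+\ot\bA\to\bA
\end{equation}
are morphisms of $\mathcal Z(\C)$. Put $\delta_X=t_X\circ(\eta\ot X):X\to X\ot A$. This is natural in $X$, we have $\delta_{\one}=\eta$, and
\begin{equation}\label{eq:delta}
\delta_{X\ot Y}=(X\ot t_Y)\circ(\delta_X\ot Y),\qquad t_X\circ c_{X,A}=(X\ot m)\circ(\delta_X\ot A).
\end{equation}
A left module $(M,\la)$ and a right module $(N,\ra)$ carry the half-braidings
\begin{equation}\label{eq:hb}
\begin{aligned}
\hbl^M_X&=(X\ot\la)\circ(\delta_X\ot M)\circ c_{X,M}^{-1},\\
\hbr^N_X&=(X\ot\ra)\circ(c_{N,X}\ot A)\circ(N\ot\delta_X).
\end{aligned}
\end{equation}
Both equal $t_X$ for the regular modules. Over the algebra $\one$ they reduce to $c^{-1}_{X,M}$ and $c_{N,X}$. With $\lb=\ra\circ c_{N,A}^{-1}:A\ot N\to N$, naturality of $c$ turns the second formula into
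\begin{equation}\label{eq:hbr}
\hbr^N_X=(X\ot\lb)\circ(\delta_X\ot N)\circ c_{N,X}.
\end{equation}
A bimodule is {\em compatible} if $\hbl=\hbr$.

In the category $\Bim_\C$ the objects are algebras, and the morphisms $A\to A'$ are isomorphism classes of $(A',A)$-bimodules. Composition $\circ$ is the relative tensor product, and the monoidal product $\bt$ is the braided tensor product. The category $\Bhb$ is defined in the same way from half-braided algebras and compatible bimodules.

We write $f\rhd B\lhd g$ for a bimodule $B$ whose actions are pulled back along algebra morphisms $f,g$. If $f:\bA\to\bA'$ is an algebra morphism commuting with the half-braidings, then $\bA'\lhd f$ is compatible. The assignment $f\mapsto\bA'\lhd f$ is a monoidal functor to $\Bhb$, and the braiding of $\Bhb$ is the image of $T$. For invertible $f$ we have $\bA'\lhd f\cong f^{-1}\rhd\bA$.

\subsection{Modules over a braided tensor product}
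A left module over $\bA_1\bt\bA_2$ amounts to actions $\la_1,\la_2$ such that $\la=\la_1\circ(A_1\ot\la_2)$ satisfies $\la\circ(c_{A_2,A_1}\ot M)=\la_2\circ(A_2\ot\la_1)$. A right module amounts to actions $\ra_1,\ra_2$ such that $\ra=\ra_2\circ(\ra_1\ot A_2)$ satisfies
\begin{equation}\label{eq:commute}
\ra\circ(N\ot c_{A_2,A_1})=\ra_1\circ(\ra_2\ot A_1).
\end{equation}
An upper index $i$ will refer to the algebra $\bA_i$. The morphism $\delta$ of $\bA_1\bt\bA_2$ is
\begin{equation}\label{eq:delta12}
\delta_X=(\delta^1_X\ot A_2)\circ\delta^2_X.
\end{equation}

\begin{lemma}\label{lem:product}
For a left module $M$ and a right module $N$ over $\bA_1\bt\bA_2$,
\[ \hbl_X=\hbl^1_X\circ c_{X,M}\circ\hbl^2_X,\qquad \hbr_X=\hbr^1_X\circ c^{-1}_{N,X}\circ\hbr^2_X. \]
\end{lemma}
\begin{proof}
By \eqref{eq:delta12},
\[ (X\ot\la)\circ(\delta_X\ot M)=(X\ot\la_1)\circ(\delta^1_X\ot M)\circ(X\ot\la_2)\circ(\delta^2_X\ot M), \]
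which is the first formula. The second follows in the same way from \eqref{eq:hbr}, because naturality and \eqref{eq:commute} give
\begin{align*}
\lb_1\circ(A_1\ot\lb_2)&=\ra_1\circ(\ra_2\ot A_1)\circ c^{-1}_{N\ot A_2,A_1}\circ(A_1\ot c^{-1}_{N,A_2})\\
&=\ra\circ(c^{-1}_{N,A_1}\ot A_2)\circ(A_1\ot c^{-1}_{N,A_2})=\lb.\qedhere
\end{align*}
\end{proof}

\section{The ribbon category of half-braided algebras}
In this section we prove Thm.\,\ref{thm:A}. We first construct the balance, then the duals, and finally compare the two.

\subsection{The balance}
In \cite{CF} the balance is controlled by closing strands, which requires approximating every object by dualizable ones. We use instead an endomorphism defined on every module. For a right $\bA$-module $N$ put
\[ \beta_N=\ra\circ\delta_N:N\to N. \]
By naturality of $\delta$, every morphism of right modules commutes with $\beta$. For $X\in\C$ we regard $X\ot N$ as a right module through its second factor.

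\begin{lemma}\label{lem:beta}
1. $\beta_{X\ot N}=\hbr^N_X\circ c^{-1}_{N,X}\circ(X\ot\beta_N)$.
\\2. If $N$ is a right module over $\bA_1\bt\bA_2$, then $\beta_N=\beta^2_N\circ\beta^1_N$.
\end{lemma}
\begin{proof}
1. The second formula in \eqref{eq:delta} gives
$\ra\circ t_N=\ra\circ(\beta_N\ot A)\circ c^{-1}_{N,A}=\lb\circ(A\ot\beta_N)$.
The first formula then gives
\[ \beta_{X\ot N}=\bigl(X\ot(\ra\circ t_N)\bigr)\circ(\delta_X\ot N)=(X\ot\lb)\circ(\delta_X\ot N)\circ(X\ot\beta_N), \]
and we conclude by \eqref{eq:hbr}.
\\2. By \eqref{eq:delta12} and naturality of $\delta^2$, we have $\beta_N=\ra_2\circ(\beta^1_N\ot A_2)\circ\delta^2_N=\ra_2\circ\delta^2_N\circ\beta^1_N$.
\end{proof}

Now let $\theta$ be a balance on $\C$, that is, a natural automorphism of the identity with $\theta_{X\ot Y}=c_{Y,X}\circ c_{X,Y}\circ(\theta_X\ot\theta_Y)$. Define
\[ \Theta_N=\beta_N\circ\theta_N,\qquad \bal_\bA=\Theta_A=m\circ t_A\circ(\eta\ot\theta_A). \]
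Module morphisms commute with $\Theta$, and Lemma \ref{lem:beta}(1) becomes
\begin{equation}\label{eq:Theta}
\Theta_{X\ot N}=\hbr^N_X\circ c_{X,N}\circ(\theta_X\ot\Theta_N).
\end{equation}

\begin{proposition}\label{prop:bal}
1. For every right module $N$, the morphism $\Theta_N$ is invertible and $\Theta_N\circ\ra=\ra\circ(\Theta_N\ot\bal_\bA)$. Moreover $\bal_\bA$ is an automorphism of the half-braided algebra $\bA$.
\\2. If $B$ is a compatible $(\bA',\bA)$-bimodule, then $\Theta_B\circ\la=\la\circ(\bal_{\bA'}\ot\Theta_B)$.
\\3. $\bal_{\bA_1\bt\bA_2}=t^2_{A_1}\circ t^1_{A_2}\circ(\bal_{\bA_1}\ot\bal_{\bA_2})$.
\end{proposition}
\begin{proof}
1. Write $\bal=\bal_\bA$ and $\lambda_X=t_X\circ c_{X,A}$. By \eqref{eq:delta}, $\lambda_X$ is an automorphism of the right module $X\ot A$, natural in $X$. By \eqref{eq:Theta},
\[ \Theta_{X\ot A}=\lambda_X\circ(\theta_X\ot\bal). \]
Since $\ra:N\ot A\to N$ is a module morphism,
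\[ \Theta_N\circ\ra=\ra\circ(N\ot m)\circ(\delta_N\ot A)\circ(\theta_N\ot\bal)=\ra\circ(\Theta_N\ot\bal). \]
For $N=A$ this says that $\bal$ is multiplicative. It is unital because $\theta_{\one}=\id$ and $\delta_{\one}=\eta$.

Being a module morphism, $\lambda_X$ commutes with $\Theta_{X\ot A}$, hence with $\theta_X\ot\bal$. It also commutes with $\theta_X\ot A$ by naturality, and therefore with $X\ot\bal$. This means that $\bal$ commutes with the half-braiding.

It remains to invert $\Theta_N$. Put $\bar\delta_X=\lambda_X^{-1}\circ(X\ot\eta)$ and $\bar\beta_N=\ra\circ\bar\delta_N$. Then $\bar\delta$ is natural and $(X\ot\bal)\circ\bar\delta_X=\bar\delta_X$. Hence
\begin{align*}
\Theta_N\circ\bar\beta_N&=\ra\circ(\theta_N\ot\bal)\circ\lambda_N\circ\bar\delta_N=\theta_N,\\
\bar\beta_N\circ\Theta_N&=\ra\circ(\Theta_N\ot A)\circ\bar\delta_N=\ra\circ(\Theta_N\ot\bal)\circ\bar\delta_N=\Theta_N\circ\bar\beta_N.
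\end{align*}
As $\theta_N$ is invertible, so is $\Theta_N$.

2. The left action $A'\ot B\to B$ is a morphism of right $\bA$-modules. Thus
\begin{align*}
\Theta_B\circ\la&=\la\circ\hbr^B_{A'}\circ c_{A',B}\circ(\theta_{A'}\ot\Theta_B)\\
&=\la\circ(A'\ot\la)\circ(\delta'_{A'}\ot B)\circ(\theta_{A'}\ot\Theta_B)=\la\circ(\bal_{\bA'}\ot\Theta_B).
\end{align*}
The first equality is \eqref{eq:Theta}, the second uses $\hbr^B=\hbl^B$ and \eqref{eq:hb}, and the third is associativity.

3. Let $N=A_1\ot A_2$ be the regular module. The map $c_{A_2,A_1}:A_2\ot A_1\to N$ is an isomorphism of right $\bA_1$-modules. So Lemma \ref{lem:beta}(1) gives
\begin{align*}
\beta^1_N&=c_{A_2,A_1}\circ t^1_{A_2}\circ c^{-1}_{A_1,A_2}\circ(A_2\ot\beta_{A_1})\circ c^{-1}_{A_2,A_1},\\
\beta^2_N&=t^2_{A_1}\circ c^{-1}_{A_2,A_1}\circ(A_1\ot\beta_{A_2}).
\end{align*}
By Lemma \ref{lem:beta}(2) and naturality of $c$ and $t^1$,
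\[ \beta_N=t^2_{A_1}\circ t^1_{A_2}\circ(\beta_{A_1}\ot\beta_{A_2})\circ(c_{A_2,A_1}\circ c_{A_1,A_2})^{-1}. \]
Composing with $\theta_{A_1\ot A_2}$ gives the result.
\end{proof}

\begin{theorem}\label{thm:balance}
For every balance $\theta$ on $\C$, the bimodules $\BAL_\bA=\bA\lhd\bal_\bA$ form a balance on $\Bhb$.
\end{theorem}
\begin{proof}
By Prop.\,\ref{prop:bal}(1), $\BAL_\bA$ is an automorphism of $\bA$ in $\Bhb$. For a compatible $(\bA',\bA)$-bimodule $B$, items 1 and 2 of that proposition say that $\Theta_B$ is an isomorphism $B\to\bal_{\bA'}\rhd B\lhd\bal_\bA$. Therefore
\[ \BAL_{\bA'}\circ B\cong\bal_{\bA'}^{-1}\rhd B\cong B\lhd\bal_\bA\cong B\circ\BAL_\bA, \]
which is naturality. The balancing identity is the image of item 3 under the monoidal functor $f\mapsto\bA'\lhd f$.
\end{proof}

\subsection{Duals}
No balance is needed in this subsection. For $\mathbb V=(V,t)\in\mathcal Z(\C)$ define
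\[ t^\vee_X=c^{-1}_{X,V}\circ t_X^{-1}\circ c_{V,X},\qquad \mathbb V^\vee=(V,t^\vee). \]
Note that $(V^\pm)^\vee=V^\mp$, and that a morphism commuting with two half-braidings also commutes with their transforms.

\begin{lemma}\label{lem:vee}
1. $t^\vee$ is a half-braiding.
\\2. $c_{V,W}:\mathbb V^\vee\ot\mathbb W^\vee\to(\mathbb W\ot\mathbb V)^\vee$ is a morphism of $\mathcal Z(\C)$.
\end{lemma}
\begin{proof}
Put $p_X=c^{-1}_{X,V}\circ t_X^{-1}$ and $q_X=t_X^{-1}\circ c_{V,X}$.

1. Expanding the definitions gives
\[ t^\vee_{X\ot Y}=(X\ot c^{-1}_{Y,V})\circ(p_X\ot Y)\circ(X\ot q_Y)\circ(c_{V,X}\ot Y). \]
The morphism $(X\ot t^\vee_Y)\circ(t^\vee_X\ot Y)$ is the same expression with the two middle factors exchanged, so we must show that they commute. In $\mathcal Z(\C)$, the double braidings of $X^+\ot\mathbb V$, of $\mathbb V\ot Y^-$ and of $X^+\ot Y^-$ are $p_X^{-1}$, $q_Y^{-1}$ and the identity. Hence the double braiding of $X^+$ with $\mathbb V\ot Y^-$ is $p_X^{-1}\ot Y$. By naturality of $T$ it commutes with $X\ot q_Y^{-1}$.

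2. Write $\mathbb W=(W,u)$ and $r_X=u_X^{-1}\circ c_{W,X}$, and let $s$ be the half-braiding of $\mathbb W\ot\mathbb V$. Using only the hexagon identities and naturality of $c$, we get
\begin{align*}
&c_{X,W\ot V}\circ(X\ot c_{V,W})\circ(t^\vee_X\ot W)\circ(V\ot u^\vee_X)\\
&\quad=c_{V\ot X,W}\circ(q_X\ot W)\circ(V\ot c^{-1}_{X,W})\circ(V\ot r_X)\\
&\quad=(W\ot q_X)\circ(c_{V,W}\ot X)\circ(V\ot r_X),\\
&c_{X,W\ot V}\circ s^\vee_X\circ(c_{V,W}\ot X)=(W\ot t_X^{-1})\circ(r_X\ot V)\circ c_{V,W\ot X}\\
&\quad=(W\ot q_X)\circ(c_{V,W}\ot X)\circ(V\ot r_X).\qedhere
\end{align*}
\end{proof}

For a half-braided algebra $\bA$ put $m^\vee=m\circ c_{A,A}$ and $\bA^\vee=(A,t^\vee,m^\vee,\eta)$. Applying Lemma \ref{lem:vee} to each morphism in \eqref{eq:hba} yields the other condition of \eqref{eq:hba} for $\bA^\vee$. So $\bA^\vee$ is a half-braided algebra.

In the next proof we compute with letters. A formula such as $a\ot x\ot y\mapsto ay\ot x$ denotes the morphism which permutes the factors by a positive braid in which no two strands cross twice, and then multiplies with $m$. Such a braid is determined by its permutation. In all the composites below no two strands cross twice, so they can be compared by reading the letters.

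Let $H$ and $E$ be the object $A$ with, respectively, the left action of $\bA\bt\bA^\vee$ and the right action of $\bA^\vee\bt\bA$ given by
\[ a\ot b\ot y\mapsto ayb,\qquad x\ot b\ot a\mapsto bxa. \]
Restricted to $\bA$ or to $\bA^\vee$, each of them is the regular module.

\begin{theorem}\label{thm:rigid}
The bimodules $E:\bA^\vee\bt\bA\to\one$ and $H:\one\to\bA\bt\bA^\vee$ are compatible and make $\bA^\vee$ a left dual of $\bA$. Hence the braided category $\Bhb$ is rigid.
\end{theorem}
\begin{proof}
\textbullet~{\em Compatibility.} By Lemma \ref{lem:product},
\[ \hbl^H_X=t_X\circ c_{X,A}\circ t^\vee_X=c_{A,X},\qquad \hbr^E_X=t^\vee_X\circ c^{-1}_{A,X}\circ t_X=c^{-1}_{X,A}. \]
These are the half-braidings $\hbr^H_X$ and $\hbl^E_X$ coming from the algebra $\one$.

\textbullet~{\em First zigzag identity.} The composite $(\bA\bt E)\circ(H\bt\bA)$ is a tensor product over $\bA\bt\bA^\vee\bt\bA$. We compute it by balancing first over the two outer factors and then over the middle one. Over the outer factors $\bA\bt E$ is the regular module, so the first step is the quotient
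\[ A\ot E\ot H\ot A\to A\ot A,\qquad a\ot x\ot y\ot a'\mapsto ay\ot xa'. \]
The second step coequalizes the maps sending $a\ot x\ot b\ot y\ot a'$ to $ay\ot bxa'$ and to $ayb\ot xa'$. These are $A\ot m$ and $m\ot A$, precomposed with the split epimorphism with value $ay\ot b\ot xa'$. Their coequalizer is therefore $m$. So the composite is $A$, via $a\ot x\ot y\ot a'\mapsto ayxa'$, and the remaining actions are those of the regular bimodule.

\textbullet~{\em Second zigzag identity.} For $(E\bt\bA^\vee)\circ(\bA^\vee\bt H)$ the first step is $x\ot b\ot b'\ot y\mapsto b'x\ot yb$. The second coequalizes the maps sending $x\ot b\ot a\ot b'\ot y$ to $b'xa\ot yb$ and to $b'x\ot ayb$. As before the result is $A$, via $b'xyb$. A letter $e$ of $\bA^\vee$ acts on the left by $b\mapsto be$ and on the right by $b'\mapsto eb'$. This is the regular bimodule of $\bA^\vee$.
\end{proof}

\subsection{The ribbon property}
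We fix again a balance $\theta$. The algebras $\bA$ and $\bA^\vee$ have the same automorphisms, so $\xi_\bA=\bal_\bA\circ\bal_{\bA^\vee}$ is an automorphism of the algebra $A$.

\begin{theorem}\label{thm:ribbon}
1. We have $(\BAL_\bA)^*=\BAL_{\bA^\vee}$ if and only if the bimodules $\xi_\bA\rhd\bA$ and $\bA$ are isomorphic.
\\2. Suppose that the dualizable objects generate $\C$ and satisfy $\theta_{K^*}=(\theta_K)^*$. Then $\xi_\bA=\id$ for all $\bA$, and $\Bhb$ is ribbon.
\end{theorem}
\begin{proof}
1. The equality means $E\circ(\BAL_{\bA^\vee}\bt\bA)\cong E\circ(\bA^\vee\bt\BAL_\bA)$, that is,
\[ E\lhd(\bal_{\bA^\vee}\ot\id)\cong E\lhd(\id\ot\bal_\bA). \]
The map $\bal_\bA$ is an isomorphism from the left-hand side to $E\lhd(\xi_\bA\ot\bal_\bA)$. So the condition is $E\lhd(\xi_\bA\ot\id)\cong E$. This is the stated condition, since right $\bA^\vee\bt\bA$-modules are the same as $(A,A)$-bimodules, with left action $\lb_1$.

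2. Let $D=\bA^\vee\bt\bA$, and let $\delta$ and $\beta_E$ refer to $D$. By Lemma \ref{lem:beta}(2), $\beta_E=\beta_\bA\circ\beta_{\bA^\vee}$, so that
\[ \xi_\bA=\beta_E\circ\theta_E^2. \]
Take $j:K\to E$ with $K$ dualizable, and put $h=\ra\circ(j\ot D)$. Precomposing $\hbr^E_K=c^{-1}_{K,E}$ with $j\ot K$ gives
\[ (K\ot h)\circ(c_{K,K}\ot D)\circ(K\ot\delta_K)=(K\ot j)\circ c^{-1}_{K,K}. \]
The dualizable objects form a ribbon category, in which the left partial trace of $c_{K,K}^{\pm1}$ is $\theta_K^{\pm1}$. Closing the leftmost strand on both sides, we obtain
\[ h\circ(\theta_K\ot D)\circ\delta_K=j\circ\theta_K^{-1}. \]
By naturality of $\delta$ the left-hand side is $\beta_E\circ j\circ\theta_K$. Hence $\xi_\bA\circ j=j$ for all $j$, and $\xi_\bA=\id$.
\end{proof}

Under the assumptions of Thm.\,\ref{thm:CF}(1), the compact objects are the dualizable ones, every object is a colimit of them, and their twist extends to a balance on $\C$ \cite[\S4.4]{CF}. So item 2 applies. The next example shows that some condition on $\theta$ is necessary.

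\begin{example}\label{ex:notribbon}
Let $\C$ be the category of $\mathbb Z$-graded vector spaces with the flip, and let $\theta$ act by $\mu^n$ in degree $n$, where $\mu^2\neq0,1$. Take $A=k[x]$ with $\deg x=1$ and $t$ the flip. Then $\xi_\bA(x)=\mu^2x$. The left and right actions of $x$ differ on $\xi_\bA\rhd\bA$ and agree on $\bA$. Hence the balance $\BAL$ is not a ribbon structure.
\end{example}

\section{Stated skein modules relative to the M\"uger center}
From now on $\OO$ is a Hopf algebra over a field $k$, with co-R-matrix $\RR$ and coribbon form $\mathsf v$, and $\C=\mathrm{Comod}\text{-}\OO$. We first explain how to extend scalars along the skein algebra of a transparent subalgebra. We then show that the solid torus becomes invertible after this operation, and deduce Thms.\,\ref{thm:B} and \ref{thm:C} from a handle decomposition.

\subsection{Transparent Hopf subalgebras of finite index}
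Recall from \cite[\S5.1]{CF} the coend $\LL$ of the finite-dimensional comodules, with its universal maps $i_X(f\ot x)=f(x_{[0]})x_{[1]}$. It is a Hopf algebra in $\C$, equal to $\OO$ as a coalgebra, with antipode $S_\LL$ and product
\[ \varphi\odot\psi=\RR\bigl(S(\varphi_{(1)})\varphi_{(3)}\ot S(\psi_{(1)})\bigr)\,\varphi_{(2)}\psi_{(2)}. \]
Define two bilinear forms of the same rank by
\[ \QQ(\varphi\ot\psi)=\RR(\psi_{(1)}\ot\varphi_{(1)})\,\RR(\varphi_{(2)}\ot\psi_{(2)}),\qquad \omega(\varphi,\psi)=\QQ(\varphi\ot S\psi). \]
The double braiding of $\C$ multiplies $x_{[0]}\ot y_{[0]}$ by $\QQ(x_{[1]}\ot y_{[1]})$. A finite-dimensional $\OO$ has factorizable dual exactly when $\QQ$ is nondegenerate.

A Hopf subalgebra $Z\subset\OO$ is coribbon by restriction. Its coend $\LL_Z$ is the subspace $Z$ of $\LL$, and is a Hopf subalgebra of $\LL$ in $\C$. We write $\LL_Z^+$ for the kernel of its counit.

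\begin{definition}\label{def:index}
A transparent Hopf subalgebra $Z\subset\OO$ has index $d<\infty$ if $\LL$ is free of rank $d$ both as a left and as a right $\LL_Z$-module, and $\QQ$ has rank $d$.
\end{definition}

\begin{example}\label{ex:index}
1. If $\OO$ is finite-dimensional, its M\"uger center $Z$ has index $\dim\OO/\dim Z$. This is proved in Appendix \ref{app}.
\\2. Suppose that $\RR$ and its flip restrict to $\varepsilon\ot\varepsilon$ on $Z\ot\OO$. Then $Z$ is central and transparent, it acts on $\LL$ by ordinary multiplication, and $\QQ$ descends to $\OO/Z^+\OO$. So $Z$ has index $d$ if $\OO$ is free of rank $d$ over $Z$ and $\OO/Z^+\OO$ has factorizable dual.
\\3. Item 2 applies to $\OO_q(\mathrm{SL}_2)$ over $\mathbb C$ when $q^{1/2}$ has odd order $\ell>1$, with $Z=\OO(\mathrm{SL}_2)$ generated by the $\ell$-th powers of the generators. Indeed $\OO$ is free of rank $\ell^3$ over $Z$ \cite{DRZ}, and the quotient is dual to the small quantum group, which is factorizable \cite{Ly}.
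\end{example}

\subsection{Stated skein modules}
Let $M$ be an oriented $3$-manifold with a {\em marking}, namely an oriented arc $\mathcal N\subset\partial M$, which we picture as pointing upwards. The comodule $\Sk_\OO(M)$ of \cite[\S6.2]{CF} is spanned by ribbon graphs colored by finite-dimensional comodules and ending on $\mathcal N$. Each graph has a state in the tensor product of the colors of its ends, read from top to bottom. The relations are isotopy, linearity in the state, and the rule which removes a tangle adjacent to $\mathcal N$ and applies its Reshetikhin--Turaev value to the state. Since any small ball can be dragged to $\mathcal N$, the Reshetikhin--Turaev relations also hold in the interior of $M$.

Let $W_1,\dots,W_n\subset M$ be disjoint submanifolds, marked by subarcs of $\mathcal N$ listed from top to bottom. The union of graphs defines a morphism
\[ u:\Sk_\OO(W_1)\ot\dots\ot\Sk_\OO(W_n)\to\Sk_\OO(M). \]
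The product of $\Sk_\OO(\Sigma)=\Sk_\OO(\Sigma\times[-1,1])$ and its actions on skein modules of cobordisms are maps of this kind. We use three facts from \cite[\S\S5.2, 6.2]{CF}.

\smallskip

\noindent(S1) The map $u$ induces isomorphisms of algebras and of bimodules
\[ \Sk_\OO(M_2)\ot_{\Sk_\OO(\Sigma)}\Sk_\OO(M_1)\cong\Sk_\OO(M_2\circ M_1),\qquad \Sk_\OO(M_1)\bt\Sk_\OO(M_2)\cong\Sk_\OO(M_1\ot M_2). \]

\noindent(S2) Let $\gamma\subset\Sigma$ be a simple loop based at the marked point. There is an algebra morphism $\dd_\gamma:\LL\to\Sk_\OO(\Sigma)$ sending $i_X(f\ot x)$ to an $X$-colored arc along $\gamma$, with state $f$ at its upper end and $x$ at its lower end. In \cite{CF} this is proved for the boundary loop, by a computation in an annular neighborhood. If $\gamma$ bounds a disc then $\dd_\gamma(y)=\varepsilon(y)\emptyset$.

\smallskip

\noindent(S3) Suppose that the arc $\dd_\gamma(y)$, placed above a graph, is a small meridian of the strand with the highest end. Then it can be removed by changing the state $v$ of that end into $\QQ(y\ot v_{[1]})v_{[0]}$. If it is placed below the graph and is a small meridian of the strand with the lowest end, the new state is $\QQ(v_{[1]}\ot Sy)v_{[0]}$. These formulas are the $\LL$-compatibility relation of \cite{CF} for a strand leaving $D^2\times[-1,1]$ through the top, respectively the bottom, disc. The loop at the opposite side is then contractible and contributes a counit.

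\smallskip

The following lemma is standard; compare \cite{GJS}.

\begin{lemma}\label{lem:handlebody}
Let $M$ be a regular neighborhood of the union of $\mathcal N$ and $n$ disjoint framed arcs, whose pairs of ends are successive on $\mathcal N$. Coloring these arcs as in {\rm(S2)} defines an isomorphism $\LL^{\ot n}\to\Sk_\OO(M)$.
\end{lemma}
\begin{proof}
Write $M$ as a ball containing $\mathcal N$, with one $1$-handle along each arc. After an isotopy a graph runs through the $j$-th handle in parallel strands, which we fuse into a single strand of color $X_j$. What lies in the ball is a tangle. Removing it expresses the graph as the $n$ arcs with a state in $\bigotimes_jX_j^*\ot X_j$. Apply $\bigotimes_j i_{X_j}$ to this state. The result is unchanged by isotopies and relations supported in the ball, by functoriality of the Reshetikhin--Turaev construction. It is unchanged when a coupon, crossing, cup or cap passes through a handle, by dinaturality of $i$. These moves generate all relations, so we have constructed the inverse map.
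\end{proof}

\subsection{Extension of scalars}
Fix a transparent $Z\subset\OO$. Given an $\OO$-colored graph $\Gamma$ and a $Z$-colored graph $\Gamma'$ in $M$, put them in general position with the ends of $\Gamma'$ below those of $\Gamma$, and take their union. Two choices differ by isotopies and by crossing changes between $\Gamma$ and $\Gamma'$, which have no effect by transparency. Thus $\Sk_Z(M)$ is an algebra in $\mathrm{Comod}\text{-}Z$, and $\Sk_\OO(M)$ is a right module over it in $\C$. Exchanging the ends of two graphs is the braiding, so this algebra is commutative in the sense that $m\circ c=m$. Inclusions of marked manifolds induce algebra morphisms.

Let $R$ be a commutative algebra in $\mathrm{Comod}\text{-}Z$, and let $\C_R$ be the category of right $R$-modules in $\C$. Each of them is an $R$-bimodule, with left action $\ra\circ c$. Since $R$ is transparent, $\C_R$ is a braided category under $\ot_R$ \cite{Pa}, and it satisfies the assumptions of \S\ref{sec:prelim}. Extension of scalars along $R\to R'$ is braided monoidal and preserves coequalizers. It therefore induces a monoidal functor $\Bim_{\C_R}\to\Bim_{\C_{R'}}$.

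The words {\em free} and {\em rank} always refer to the underlying modules over the ring $R$, with the coaction forgotten. If $P\in\C_R$ is right free of rank $d$ and $N\in\C_R$, then
\begin{equation}\label{eq:rank}
N\ot_RP\cong P\ot_RN\cong N^{\oplus d}\quad\text{as right $R$-modules},
\end{equation}
the first isomorphism being the braiding.

Given an algebra morphism $\Sk_Z(M)\to R$ in $\mathrm{Comod}\text{-}Z$, set
\[ \Sk(M)_R=\Sk_\OO(M)\ot_{\Sk_Z(M)}R\in\C_R. \]
Marked submanifolds of $M$, such as collars of its boundary surfaces, are given the induced morphisms to $R$.

\begin{lemma}\label{lem:scalars}
1. The map $u$ induces a morphism $\Sk(W_1)_R\ot_R\dots\ot_R\Sk(W_n)_R\to\Sk(M)_R$. In particular $\Sk(\Sigma)_R$ is an algebra in $\C_R$, and a cobordism gives a bimodule in $\C_R$.
\\2. In $\Bim_{\C_R}$ we have
\[ \Sk(M_2\circ M_1)_R=\Sk(M_2)_R\circ\Sk(M_1)_R,\qquad \Sk(M_1\ot M_2)_R=\Sk(M_1)_R\bt\Sk(M_2)_R. \]
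3. If $Z$ has index $d$, then $\Sk(\Sigma_g)_R$ is right free of rank $d^{2g}$.
\end{lemma}
\begin{proof}
1. Let $Y=\Sk_Z(W_1)\bt\cdots\bt\Sk_Z(W_n)$. The union map for $Z$ is an algebra morphism $u_Z:Y\to\Sk_Z(M)$, and $u$ is $Y$-linear. Indeed, superposing transparent graphs before or after taking the union gives the same result up to the order of the ends, and reordering the ends is the braiding. Apply $-\ot_YR$. The source of $u$ becomes the tensor product over $R$ of the $\Sk(W_j)_R$, and $\Sk_\OO(M)\ot_YR$ maps onto $\Sk(M)_R$.

2. In both cases $u_Z$ is surjective, by (S1) for $Z$. Hence $\Sk_\OO(M)\ot_YR=\Sk(M)_R$. The claims follow from (S1) for $\OO$ and right exactness of $-\ot_YR$.

3. Take for the $W_j$ thickened annuli, at different heights, around $2g$ loops forming a spine of $\Sigma_g$. By Lemma \ref{lem:handlebody} both $u$ and $u_Z$ are bijective. So $\Sk(\Sigma_g)_R$ is a tensor product over $R$ of $2g$ modules of the form $\LL\ot_{\LL_Z}R$. Each is right free of rank $d$, and \eqref{eq:rank} applies.
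\end{proof}

We shall also need the Morita theorem inside $\C_R$.

\begin{lemma}\label{lem:morita}
Let $A$ be an algebra in $\C_R$ and $d\geq1$.
\\1. Let $P$ be a left $A$-module in $\C_R$, right free of rank $d$ over $R$. If the action identifies $A$ with the ring of all right $R$-linear endomorphisms of $P$, then $P$ is invertible in $\Bim_{\C_R}$.
\\2. Let $Q$ be a right $A$-module in $\C_R$, left free of rank $d$ over $R$. If the action identifies $A$ with the ring of all left $R$-linear endomorphisms of $Q$, written on the right, then $Q$ is invertible in $\Bim_{\C_R}$. Its inverse is right free of rank $d$.
\end{lemma}
\begin{proof}
1. Since $P$ is finitely presented and comodules are locally finite, there is a presentation $V'\ot R\to V\ot R\to P\to0$ in $\C_R$ with $V,V'$ finite-dimensional. For $N\in\C_R$, the space $\Hom_R(P,N)$ of all right $R$-linear maps is the kernel of the induced morphism $N\ot V^*\to N\ot V'^*$. So it is an object of $\C_R$, namely the internal Hom. It follows that $P'=\Hom_R(P,R)$ is an $(R,A)$-bimodule in $\C_R$, and that the canonical maps
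\[ P'\ot_AP\to R,\qquad P\ot_RP'\to\Hom_R(P,P)=A \]
are bimodule morphisms in $\C_R$. They are bijective by classical Morita theory.

2. Exchange left and right. The inverse is the dual of the free left module $Q$, hence a free right module of the same rank.
\end{proof}

\subsection{The solid torus}
Assume from now on that $Z$ has index $d$. Let $\mathbf T:D^2\to\Sigma_1$ be the cobordism obtained from $D^2\times[-1,1]$ by attaching a $1$-handle along two discs $F_1,F_2$ of the top face. Join the marked point to $F_1$ and $F_2$ by arcs $\alpha_1,\alpha_2$ in that face, disjoint except at their origin. Let $a\subset\Sigma_1$ be the loop formed by $\alpha_1$, a path over the handle and $\alpha_2$. We number the discs so that the upper end of the arc $\dd_a$ lies along $\alpha_1$. Let $b_j$ be the based loop bounding a thin neighborhood of $\alpha_j\cup F_j$. Then $a\cup b_j$ is a spine of $\Sigma_1$, and $b_j$ bounds a disc in $\mathbf T$. The cobordism $\overline{\mathbf T}:\Sigma_1\to D^2$ is defined in the same way using the bottom face.

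The next proposition is a relative form of the Alekseev isomorphism (see \cite[\S6.4]{CF}). Its last step is the usual argument of Hopf--Galois theory \cite{KT}.

\begin{proposition}\label{prop:torus}
Let $A=\Sk_\OO(\Sigma_1)$, and write $A_R=\Sk(\Sigma_1)_R$.
\\1. For $R=\Sk_Z(\mathbf T)$, the $A_R$-module $P=\Sk_\OO(\mathbf T)$ satisfies the hypotheses of Lemma \ref{lem:morita}(1). Moreover $A_R$ is a quotient of $A$, isomorphic as a vector space to $\OO^{\oplus d}$.
\\2. For $R=\Sk_Z(\overline{\mathbf T})$, the $A_R$-module $Q=\Sk_\OO(\overline{\mathbf T})$ satisfies the hypotheses of Lemma \ref{lem:morita}(2).
\end{proposition}
\begin{proof}
1. Put $b=b_1$ and $\Lb=\LL/(\LL\odot\LL_Z^+)$. This space has dimension $d$, by right freeness.

\smallskip

\textbullet~{\em The module $P$.} By Lemma \ref{lem:handlebody}, the map $\psi\mapsto\dd_a(\psi)\rhd\emptyset$ identifies $\LL$ with $P$ and $\LL_Z$ with $R$. By (S2), $\dd_a(x)$ acts by $\psi\mapsto x\odot\psi$, and $z\in R$ acts by $\psi\mapsto\psi\odot z$. In particular $P$ is right free of rank $d$.

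\smallskip

\textbullet~{\em The algebra $A_R$.} By the same lemma, $x\ot y\mapsto\dd_a(x)\dd_b(y)$ identifies $\LL\ot\LL$ with $A$, and $\LL_Z\ot\LL_Z$ with $\Sk_Z(\Sigma_1)$. Since $b$ bounds a disc in $\mathbf T$, the morphism $\Sk_Z(\Sigma_1)\to R$ is $z\ot z'\mapsto\varepsilon(z')z$. It is surjective with kernel $\LL_Z\ot\LL_Z^+$. Hence
\[ A_R=A/A\,\dd_b(\LL_Z^+)=\LL\ot\Lb. \]

\textbullet~{\em The action of the meridian.} Place $\dd_b(y)$ above the arc representing $\psi=i_X(f\ot x)$. Inside $\mathbf T$ it shrinks to a small meridian of the leg of that arc which passes through $F_1$, joined to $\mathcal N$ by a flat band lying just above this leg. Slide the meridian along the leg, under $\alpha_1$, up to $\mathcal N$. It never meets the other leg, which runs under $\alpha_2$. The encircled leg has the upper end, with state $f$. The coaction on $X^*$ satisfies $f_{[0]}(v)f_{[1]}=f(v_{[0]})S(v_{[1]})$, so (S3) gives
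\begin{equation}\label{eq:action}
\dd_b(y)\rhd\psi=\omega(y,\psi_{(1)})\,\psi_{(2)}.
\end{equation}

\textbullet~{\em Bijectivity.} The operator \eqref{eq:action} depends only on the class of $y$ in $\Lb$ and is right $\LL_Z$-linear, because $P$ is an $A_R$-module in $\C_R$. Composing it with $\varepsilon$ shows that $\omega$ descends to $\Lb\times\Lb$. Since $\omega$ has rank $d=\dim\Lb$, the induced form is nondegenerate. We may thus identify $A_R=\LL\ot\Lb$ with $\Hom_k(\Lb,\LL)$, that is, with the linear maps $G:\LL\to\LL$ vanishing on $\LL\odot\LL_Z^+$. By \eqref{eq:action}, $G$ acts on $P$ as the convolution product
\[ G*\id:\psi\mapsto G(\psi_{(1)})\odot\psi_{(2)}. \]
The identity of $\LL$ has convolution inverse $S_\LL$, so the action is faithful.

Conversely let $F:\LL\to\LL$ be right $\LL_Z$-linear, and put $G=F*S_\LL$. Write $m=\odot$, and $m_4$ for the product of four factors. On $\LL\ot\LL_Z$ we have
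\begin{align*}
G\circ m&=m\circ(F\ot S_\LL)\circ(m\ot m)\circ(\LL\ot c_{\LL,\LL_Z}\ot\LL_Z)\circ(\Delta\ot\Delta)\\
&=m_4\circ(F\ot\LL_Z\ot S_\LL\ot S_\LL)\circ(\LL\ot c_{\LL,\LL_Z\ot\LL_Z})\circ(\Delta\ot\Delta)\\
&=G\ot\varepsilon.
\end{align*}
The first equality is the bialgebra axiom in $\C$. The second uses linearity of $F$ and $S_\LL\circ m=m\circ(S_\LL\ot S_\LL)\circ c$. The third is the antipode axiom of $\LL_Z$ together with naturality of $c$. The map $F$ never passes through a braiding, so it need not be a comodule morphism. Thus $G$ vanishes on $\LL\odot\LL_Z^+$, and $F=G*\id$ is in the image of $A_R$.

\smallskip

2. Now take $b=b_2$ and $\Lb=\LL/(\LL_Z^+\odot\LL)$, which has dimension $d$ by left freeness. Identify $\LL$ with $Q$ by $\psi\mapsto\emptyset\lhd\dd_a(\psi)$. Then $\dd_a(x)$ acts by $\psi\mapsto\psi\odot x$, and the left action of $R=\LL_Z$ is by $\odot$. The products $\dd_b(y)\dd_a(x)$ identify $A_R$ with $\Lb\ot\LL$. The meridian now encircles the leg with the lower end, and (S3) gives
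\[ \psi\lhd\dd_b(y)=\psi_{(1)}\,\omega(\psi_{(2)},y). \]
As before, $A_R=\Hom_k(\Lb,\LL)$ acts by $G\mapsto\id*G$. The inverse map is $F\mapsto S_\LL*F$, by the computation above with the tensor factors read in the opposite order.
\end{proof}

\subsection{Arbitrary cobordisms}

\begin{theorem}\label{thm:relative}
Let $Z\subset\OO$ be transparent of index $d$, let $M:\Sigma_g\to\Sigma_{g'}$ be a morphism of $\Cob$ and put $R=\Sk_Z(M)$.
\\1. $\Sk_\OO(M)$ is an isomorphism $\Sk(\Sigma_g)_R\to\Sk(\Sigma_{g'})_R$ in $\Bim_{\C_R}$.
\\2. There is an integer $n\geq0$ such that $\Sk_\OO(M)^{\oplus d^n}$ is a free right $R$-module of rank $d^{\,n+g+g'}$.
\end{theorem}
\begin{proof}
The manifold $M$ is connected, and its top and bottom boundaries are nonempty. It is therefore obtained from $\Sigma_g\times[-1,1]$ by attaching $p$ handles of index $1$ and then $n$ handles of index $2$, away from the side boundary. We have $g'=g+p-n$. Since $\Sigma_{g'}$ is connected, each $2$-handle is attached along a nonseparating curve. Hence $M=M_{p+n}\circ\dots\circ M_1$, where up to the parametrization of the boundaries
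\[ M_j=\id_\Sigma\ot\mathbf T\ \ (j\leq p),\qquad M_j=\id_\Sigma\ot\overline{\mathbf T}\ \ (j>p), \]
for a surface $\Sigma$ depending on $j$. A change of parametrization twists a bimodule by an algebra isomorphism in $\C_R$, which affects neither assertion.

1. By Prop.\,\ref{prop:torus}, Lemma \ref{lem:morita} and extension of scalars to $R$, the bimodules $P=\Sk(\mathbf T)_R$ and $Q=\Sk(\overline{\mathbf T})_R$ occurring in the $M_j$ are invertible. Moreover $P$ and the inverse $Q'$ of $Q$ are right free of rank $d$. By Lemma \ref{lem:scalars}(2), $\Sk(M_j)_R$ is $\Sk(\Sigma)_R\bt P$ or $\Sk(\Sigma)_R\bt Q$, so it is invertible. By the same lemma, $\Sk_\OO(M)=\Sk(M)_R$ is the composite of these isomorphisms.

2. Put $N_0=\Sk(\Sigma_g)_R$ and $N_j=\Sk(M_j)_R\circ N_{j-1}$. We use functoriality of $\bt$ and \eqref{eq:rank}. For $j\leq p$, as right $R$-modules,
\[ N_j=\bigl(\Sk(\Sigma)_R\bt P\bigr)\circ N_{j-1}\cong N_{j-1}\ot_RP\cong N_{j-1}^{\oplus d}. \]
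For $j>p$ we compose with the inverse of $\Sk(M_j)_R$ and find
\[ N_{j-1}\cong\bigl(\Sk(\Sigma)_R\bt Q'\bigr)\circ N_j\cong N_j\ot_RQ'\cong N_j^{\oplus d}. \]
So $\Sk_\OO(M)^{\oplus d^n}\cong N_p\cong N_0^{\oplus d^p}$. By Lemma \ref{lem:scalars}(3) this is free of rank $d^{2g+p}$, and $2g+p=n+g+g'$.
\end{proof}

\begin{corollary}\label{cor:finite}
Let $\OO$ be finite-dimensional with M\"uger center $Z$. Then $\Sk_\OO(M)$ is a free right $\Sk_Z(M)$-module of rank $(\dim\OO/\dim Z)^{g+g'}$.
\end{corollary}
\begin{proof}
Thm.\,\ref{thm:relative} applies by Prop.\,\ref{prop:index}. Graphs can be pushed off the $2$-handles, so Lemma \ref{lem:handlebody} shows that $\Sk_Z(M)$ and $\Sk_\OO(M)$ are finite-dimensional. By the Krull--Schmidt theorem we can cancel the factor $d^n$ in Thm.\,\ref{thm:relative}(2).
\end{proof}

\begin{corollary}\label{cor:bundle}
Let $Z=\OO(G)$ be transparent of index $d$, where $G$ is an affine group scheme. Assume that $\RR=\varepsilon\ot\varepsilon$ on $Z\ot Z$ and $\mathsf v=\varepsilon$ on $Z$.
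\\1. $\Sk_\OO(M)$ is a vector bundle of rank $d^{\,g+g'}$ on the affine scheme $\Hom(\pi_1M,G)$.
\\2. If $M$ is the complement of a ball in a closed manifold, it is a line bundle whose order in the Picard group divides a power of $d$.
\\3. If $G$ is a finite group, then $\dim\Sk_\OO(M)=d^{\,g+g'}\,|\Hom(\pi_1M,G)|$.
\end{corollary}
\begin{proof}
Here $\mathrm{Comod}\text{-}Z$ is the category of representations of $G$, with the flip and the trivial twist. Contracting the coupons and states of a graph along the holonomies of a flat $G$-bundle gives an algebra morphism
\[ \Sk_Z(M)\to\OO\bigl(\Hom(\pi_1M,G)\bigr), \]
natural in $M$. It is bijective for handlebodies, by Lemma \ref{lem:handlebody}. In general, cut $M$ between its $1$-handles and its $2$-handles. The two pieces and the thickened middle surface are handlebodies. The two algebras are the corresponding pushouts, by (S1) and by the van Kampen theorem respectively, so the morphism is bijective. Items 1 and 3 now follow from Thm.\,\ref{thm:relative}(2). For item 2, take $g=g'=0$ and the top exterior power of the free module $\Sk_\OO(M)^{\oplus d^n}$.
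\end{proof}

This applies to Example \ref{ex:index}(3) with the standard coribbon form. Since Def.\,\ref{def:index} does not involve $\mathsf v$, Thm.\,\ref{thm:relative} applies equally to the coribbon form of the Kauffman bracket, whose twist on $Z$-comodules is a sign.

\subsection{Comparison with the Kerler--Lyubashenko functor}\label{sub:KL}

\begin{proof}[Proof of Thm.\,\ref{thm:C}]
Item 3 implies item 1 by Thm.\,\ref{thm:CF}(3). Item 1 implies item 2 because $\underline{\End}(V)\cong\one$ in $\Bhb$ for every $V\in\overline{\C}$ \cite[\S3.5]{CF}.

Assume item 2. Forgetting the coactions, $A=\Sk_\OO(\Sigma_1)$ is Morita equivalent to $k$, so it is a matrix algebra. By Lemma \ref{lem:handlebody} we have $A\cong\OO\ot\OO$ as a vector space. Hence $\OO$ is finite-dimensional, and its M\"uger center has finite index $d$ by Prop.\,\ref{prop:index}. By Prop.\,\ref{prop:torus}(1), $A$ has a quotient algebra of dimension $d\cdot\dim\OO$. Since $A$ is simple, $d=\dim\OO$. As $d$ is the rank of $\QQ$, this form is nondegenerate, which is item 3.
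\end{proof}

\appendix
\section{The index in finite dimension}\label{app}
Categorical forms of the rank computation below are known \cite{Sh,De}. We give a proof for Hopf algebras over an arbitrary field. It uses the theorem that a finite-dimensional Hopf algebra is free, on both sides, over each Hopf subalgebra \cite{NZ} and more generally over each one-sided coideal subalgebra \cite[Thm.\,6.1]{Sk}.

\begin{proposition}\label{prop:index}
The M\"uger center $Z$ of a finite-dimensional coribbon Hopf algebra $\OO$ has index $d=\dim\OO/\dim Z$.
\end{proposition}
\begin{proof}
Let $\UU=\OO^*$, with R-matrix $R'_i\ot R''_i$, and put $e=\dim\UU$.

\textbullet~{\em Freeness.} The bosonization $\LL\rtimes\UU$ is an ordinary Hopf algebra \cite[\S9.4]{Ma}. It contains $\LL_Z\rtimes\UU$ as a Hopf subalgebra, so it is free of rank $d$ over it on both sides. Multiplication identifies $\LL\rtimes\UU$ with $\LL\ot\UU$ and with $\UU\ot\LL$, and similarly for $\LL_Z$. Restricting to $\LL_Z$, on either side, gives $\LL^{\oplus e}\cong\LL_Z^{\oplus de}$. By the Krull--Schmidt theorem $\LL\cong\LL_Z^{\oplus d}$.

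\textbullet~{\em Rank.} Let $K\subset\UU$ be the image of the Drinfeld map $\Phi(\varphi)=\QQ(\varphi\ot-)$. By \cite[\S5.4]{CF}, $\Phi:\LL\to\UU$ is an algebra morphism, it is equivariant for the adjoint action on $\UU$, and
\[ \Delta\Phi(\varphi)=\Phi(\varphi_{(1)})R''_i\ot\mathrm{ad}(R'_i)\bigl(\Phi(\varphi_{(2)})\bigr). \]
So $K$ is an $\mathrm{ad}$-stable left coideal subalgebra. By stability $\UU K^+$ is a two-sided ideal, where $K^+=K\cap\ker\varepsilon$. By freeness of $\UU$ over $K$, the quotient $\UU/\UU K^+$ has dimension $e/\dim K$. A $\UU$-module is transparent exactly when each $\Phi(\varphi)$ acts on it by $\varepsilon(\varphi)$, that is, when $K^+$ acts by zero. Hence $Z=(\UU/\UU K^+)^*$, and the rank of $\QQ$ is $\dim K=e/\dim Z=d$.
\end{proof}

\end{document}
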